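\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Han}{Han}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Reduced norms in polynomial time]{Polynomial-time computation of norms in reduced group \cstar-algebras of hyperbolic groups}
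\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the norm on the reduced group \cstar-algebra of a cubulated hyperbolic group is computable in polynomial time: $n$ digits of the norm of an element $a$ of the group ring can be found in time polynomial in $n$ and the size of $a$. For an arbitrary hyperbolic group we prove the same for elements with nonnegative coefficients, which covers the spectral radius of a symmetric random walk, and we give a fully polynomial approximation scheme for all other elements. The main ingredient is an area law, which bounds the numerical rank of a resolvent across a cut of the Cayley graph.
\end{abstract}
\maketitle

\section{Introduction}

Fritz, Netzer, and Thom \cite{FNT} asked whether one can compute the operator norm of an element of a group ring. For the reduced norm, they showed that one can when the group is finitely presented, amenable, and has solvable word problem. Goldbring recently obtained a positive answer for hyperbolic groups \cite{G1}, and then for all finitely generated groups with solvable word problem and the rapid decay property \cite{G2}. The second paper also exhibits a finitely presented group with solvable word problem for which the answer is negative.

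The algorithms of \cite{G1,G2} are searches and come with no bound on their running time. Rapid decay does provide a bound: to find $\|a\|$ with relative error $\epsilon$, it suffices to expand $(a^*a)^m$ for $m$ slightly larger than $1/\epsilon$. But this power typically has exponentially many terms, so the cost of $n$ digits is doubly exponential in $n$.

The difficulty is felt already in the most classical example. By Kesten \cite{Kes}, the spectral radius $\rho$ of a symmetric random walk is the reduced norm of its step distribution. On free groups such norms are given by finite formulas \cite{Kes,Leh}. For the simple random walk on the surface group of genus two no formula is known. The best rigorous bounds we know of are $0.662772\le\rho\le 0.662816$, due to Gou\"ezel \cite{Gou2} and Nagnibeda \cite{Nag} respectively.

In this paper we bring the cost down from doubly exponential to polynomial. The group and its generating set are fixed. An element of $\Q(i)[G]$ is given as a list of coefficients, written in binary, and words; its \emph{size} is the length of that list. A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Cubulated hyperbolic groups include the surface groups of genus at least two, the fundamental groups of closed hyperbolic $3$-manifolds \cite{KM,BW}, and the finitely presented $C'(1/6)$ groups \cite{Wise}.

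\begin{theorem}\label{main1}
If $G$ is a cubulated hyperbolic group, then there is an algorithm which, given $a\in\Q(i)[G]$ of size $\ell$ and $n\ge1$, computes the norm of $a$ in $C^*_r(G)$ to within $2^{-n}$ in time polynomial in $\ell$ and $n$.
\end{theorem}

\begin{theorem}\label{main2}
Let $G$ be any hyperbolic group. Given $a\in\Q(i)[G]$ of size $\ell$ and $n\ge 1$, one can compute the norm of $a$ in $C^*_r(G)$, in time polynomial in $\ell$ and $n$,
\begin{enumerate}
\item to within $2^{-n}$, if the coefficients of $a$ are nonnegative;
\item with relative error at most $1/n$, in general.
\end{enumerate}
\end{theorem}

The same arguments give the following for random walks.

\begin{corollary}\label{walks}
Let $G$ be a hyperbolic group and let $\mu$ be a finitely supported symmetric probability measure on $G$ with rational values. Then one can compute
\begin{enumerate}
\item the spectral radius of $\mu$ to within $2^{-n}$, in time polynomial in $n$;
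\item the return probability $\mu^{*2m}(e)$ with relative error $2^{-n}$, in time polynomial in $n$ and $\log m$;
\item the return probability $\mu^{*m}(e)$ exactly, in time polynomial in $m$.
\end{enumerate}
\end{corollary}

We have not found any of these statements in the literature, even for the simple random walk on a surface group. They do have limits. The polynomials depend on $G$, and we make no attempt to keep their degrees small. We also do not know whether Theorem~\ref{main1} holds for all hyperbolic groups; see Question~\ref{question}.

The algorithm raises $a^*a$ to an exponentially large power by repeated squaring. Each power is stored as a weighted automaton that reads geodesic words, and the automaton is compressed after each multiplication. The real work is to show that compression loses almost nothing. For nonnegative elements we adapt the random barriers of Gou\"ezel \cite[Lemma 2.6]{Gou1}, making his estimate uniform in the walk. When there are signs, sums over paths cancel and that method is not available. We replace it by a count of von Neumann dimensions along the hyperplanes of the cube complex.

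Several other ideas are borrowed. Our multiplication of automata is a weighted, unambiguous version of Gilman's description of the multiplication table of a hyperbolic group \cite{Gil}. Compression by truncating singular values is standard for weighted automata and tensor trains \cite{BPP,Ose}. The term ``area law'', and the principle that such a law leads to a polynomial-time algorithm, come from the theory of quantum spin chains \cite{LVV}. The last step of Section~\ref{cubes} imitates a proof from that theory that a spectral gap forces correlations to decay \cite{AALV}. The closest complexity result we know is that of Myasnikov, Nikolaev, and Ushakov \cite{MNU}: in a hyperbolic group, one can decide in polynomial time whether an element is a product of at most $m$ given elements. Theorem~\ref{exact} below counts such products.

\section*{AI Disclosure Statement}

This paper was written by an AI model. The algorithms have not been implemented.

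\section{A sufficient criterion for polynomial-time computability of the norm}\label{criterion}

Throughout, $G$ is an infinite hyperbolic group with a fixed finite symmetric generating set $S$; finite groups present no difficulty. We write $|g|$ for word length, $\dist$ for the word metric, $G_k$ for the ball of radius $k$ about $e$, and $(x|y):=\frac12(|x|+|y|-|x^{-1}y|)$. The element represented by a word $w\in S^*$ is $\bar w$.

The letter $C$ denotes a positive constant, and $\poly$ a polynomial, depending only on $G$ and $S$ (and on the cube complex, when there is one). Both may change from line to line. The size of the input $a$ is always $\ell\ge2$, so that $a$ is supported on at most $\ell$ elements of $G_\ell$.

We let $f\in\C[G]$ act on $\ell^2(G)$ by the matrix $(f(x^{-1}y))_{x,y}$. This is the right regular representation, so it commutes with left translations and the operator norm $\|f\|$ is the reduced norm. We set $\tau(f):=f(e)$.

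We will need three standard facts. For the first, see \cite[Chapters 2 and 7]{GH} and \cite[Section 5]{Vai}.

\begin{fact}\label{geometry}\leavevmode
\begin{enumerate}
\item There is an integer $\delta$ such that, for any geodesic triangle with vertices $e,x,y$ and any $t\le(x|y)$, the points of $[e,x]$ and $[e,y]$ at distance $t$ from $e$ are within $\delta$ of each other. In particular, $[x,y]$ passes within $(x|y)+\delta$ of $e$.
\item There are $\omega\in[1/2,1)$ and a metric $\varrho$ on $G$ with $\frac12\omega^{(x|y)}\le\varrho(x,y)\le\omega^{(x|y)}$ for all $x\ne y$.
\end{enumerate}
\end{fact}

Order $S$, and let $\cL\subseteq S^*$ consist of the lexicographically least geodesic word for each element of $G$. We call these words \emph{normal forms}. Subwords of normal forms are normal forms.

\begin{fact}[{\cite{Eps}}]\label{normal}
The language $\cL$ is regular, and the normal form of $\bar w$ can be computed from $w$ in polynomial time.
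\end{fact}

\begin{fact}[Rapid decay \cite{Jol,dlH}]\label{RD}
If $f$ is supported in $G_k$, then $\|f\|\le C(1+k)^C\|f\|_2$.
\end{fact}

For $a\ne0$, put $b:=a^*a/\|a\|^2$. Then $0\le b\le1$, and $b^m$ has norm $1$ and is supported in $G_{2\ell m}$. Hence $1\ge\tau(b^m)\ge\tau(b^{2m})=\|b^m\|_2^2\ge(\ell m)^{-C}$, and so
\begin{equation}\label{moments}
0\le\log_2\|a\|-\frac1{2m}\log_2\tau\big((a^*a)^m\big)\le\frac{C\log(\ell m)}{m}.
\end{equation}
The problem is thus to compute moments of $a^*a$. Those of moderate order can always be found exactly.

\begin{theorem}\label{exact}
Given $a\in\Q(i)[G]$, a word $w$, and $m\ge1$, one can compute the coefficient $a^m(\bar w)$ in time $\poly(\ell,|w|,m)$.
\end{theorem}

Moments of exponentially large order require the following notions.

\begin{definition}
A \emph{local operator of type $(d,n)$}, where $d,n\ge1$, is an operator $H$ on $\ell^2(G\times I)$, with $|I|\le d$, such that:
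\begin{itemize}
\item $H$ commutes with the left translations by $G$;
\item $H((x,p),(y,q))=0$ whenever $\dist(x,y)>1$;
\item $2^{-n}\le H\le1$.
\end{itemize}
It is \emph{Markov} if its off-diagonal entries are real and nonpositive.
\end{definition}

For $A\subseteq G$, let $Q_A$ denote the projection onto $\ell^2(A)$ or $\ell^2(A\times I)$, as appropriate. For an operator $T$, let $\rk_\epsilon(T)$ be the least rank of an operator within $\epsilon$ of $T$ in norm. Note that $\rk_{\epsilon+\epsilon'}(T+T')\le\rk_\epsilon(T)+\rk_{\epsilon'}(T')$.

\begin{definition}
A \emph{cut} is a pair $(A,B)$ of nonempty subsets of $G$ with $(x|y)=0$ for all $x\in A$ and $y\in B$. A class of local operators satisfies the \emph{area law} if
\[
\rk_{2^{-n}}(Q_AH^{-1}Q_B)\le\poly(d,n)
\]
for every $H$ of type $(d,n)$ in the class and every cut $(A,B)$.
\end{definition}

In a cut we have $A\cap B\subseteq\{e\}$, and $\varrho(x,y)\ge1/2$ whenever $x\in A$ and $y\in B\setminus\{e\}$.

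\begin{theorem}\label{crit}
Suppose that the local operators on $G$ satisfy the area law. Then, given a nonzero $a\in\Q(i)[G]$ and $m,n\ge1$, one can compute $\log_2\tau((a^*a)^m)$ to within $2^{-n}$ in time $\poly(\ell,\log m,n)$. If the Markov local operators satisfy the area law, the same holds for $a$ with nonnegative coefficients.
\end{theorem}

We verify the hypothesis in two cases.

\begin{theorem}\label{areaMarkov}
On every hyperbolic group, the Markov local operators satisfy the area law.
\end{theorem}

\begin{theorem}\label{areaCube}
On a cubulated hyperbolic group, the class of all local operators satisfies the area law.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2} and Corollary~\ref{walks}]
Fact~\ref{normal} lets us test whether $a=0$, so suppose $a\neq0$. Since $\|a\|\le2^{C\ell}$, it suffices for Theorems~\ref{main1} and~\ref{main2}(1) to find $\log_2\|a\|$ to within $2^{-n-C\ell}$. By \eqref{moments}, this is achieved by Theorem~\ref{crit} with $\log m=O(n+\ell)$. Theorem~\ref{main2}(2) follows from \eqref{moments} and Theorem~\ref{exact} with $m=O(n^2\ell)$. For the corollary, take $a=\mu$, so that $a^*a=\mu^{*2}$ and $\|a\|$ is the spectral radius.
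\end{proof}

An infinite group with property (T) is never cubulated, which leaves the following open.

\begin{question}\label{question}
Does the class of all local operators satisfy the area law on every hyperbolic group?
\end{question}

\section{Motivation: the case of the free group}

Let $G$ be free on the standard generators, let $H$ be a local operator, and let $(A,B)$ be a cut. Let $H'$ be the compression of $H$ to the complement of $\{e\}\times I$. By the Schur complement formula, $H^{-1}$ differs from $(H')^{-1}\oplus0$ by an operator of rank at most $d$. Deleting $e$ from the Cayley tree separates $A$ from $B$, so $(H')^{-1}$ has no entries joining these sets. Hence $Q_AH^{-1}Q_B$ has rank at most $d$, whatever $n$ may be.

In a one-ended hyperbolic group no finite set separates. We do know that a path from $A$ to $B$ which avoids $G_R$ has length exponential in $R$. On the other hand, $H^{-1}$ is approximated to within $2^{-n}$ by a polynomial in $H$ of degree $O(n2^n)$. So we may delete a ball of radius $O(n)$ and argue as before. Unfortunately, this bounds the rank only by $d\,2^{O(n)}$. To obtain a polynomial bound we will have to use the invariance of $H$ under $G$, which has played no role so far.

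\section{Some weighted automata theory}

An \emph{automaton} of dimension $D$ consists of a row vector $\alpha$, a column vector $\beta$, and $D\times D$ matrices $M_s$ for $s\in S$. It \emph{computes} the function $F(w):=\alpha M_w\beta$ on $S^*$, where $M_{s_1\cdots s_k}:=M_{s_1}\cdots M_{s_k}$. Automata handled by algorithms have entries in $\Q(i)$. An automaton is \emph{reduced} if the rows $\alpha M_u$ span $\C^D$ and so do the columns $M_v\beta$. The \emph{Hankel matrix} of $F$ is $\Han(F):=(F(uv))_{u,v\in S^*}$. The following is classical linear algebra; see \cite[Chapter 2]{BR}.

\begin{fact}\label{reduce}
From an automaton computing $F$, one can find in polynomial time a reduced automaton computing $F$. Its dimension is the rank of $\Han(F)$, which is the least dimension of any automaton computing $F$. It can be chosen so that its nonzero entries are, up to sign, quotients of minors of $\Han(F)$.
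\end{fact}

Given $f:G\to\C$, let $\hat f(w):=f(\bar w)$ for $w\in\cL$ and $\hat f(w):=0$ otherwise. An automaton \emph{represents} $f$ if it computes $\hat f$, and we write $\Han(f):=\Han(\hat f)$. An element of size $\ell$ is represented by an automaton of size $\poly(\ell)$. By tensoring with a finite state automaton for $\cL$, we can multiply the function computed by any automaton by $1_\cL$. This increases the dimension by a constant factor, and we call it \emph{restricting to $\cL$}.

\begin{lemma}\label{series}\leavevmode
\begin{enumerate}
\item Given a square matrix $T$ and a vector $v$ over $\Q(i)$ for which $\sum_kT^kv$ converges, one can compute the sum in polynomial time.
\item Given a reduced automaton computing $F\in\ell^2(S^*)$, one can compute
\[
\Gamma:=\sum_vM_v\beta(M_v\beta)^*,\qquad\Gamma':=\sum_u(\alpha M_u)^*\alpha M_u,
\]
and $\|F\|_2^2=\alpha\Gamma\alpha^*$ in polynomial time.
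\end{enumerate}
\end{lemma}

\begin{proof}
On the span of the vectors $T^kv$ the powers of $T$ tend to $0$. So the sum in (1) is the unique solution of $(1-T)v'=v$ in that span. In (2), the series converge because the automaton is reduced and the functions $F(u\,\cdot)$ and $F(\cdot\,v)$ are square summable. Grouped by word length, both have the form considered in (1).
\end{proof}

Our first task is to multiply automata.

\begin{proposition}\label{product}
Given automata of dimensions $D$ and $D'$ representing $f,h\in\ell^2(G)$, one can compute in polynomial time an automaton of dimension at most $C(D+D')$ representing the convolution $fh$.
\end{proposition}

\begin{proof}
We may assume that the two automata, $(\alpha,M,\beta)$ and $(\alpha',M',\beta')$, are reduced. Suppose that $w,x,y\in\cL$ satisfy $\bar x\bar y=\bar w$. There is exactly one way to write $x=x_1x_2$, $y=y_1y_2$, and $w=w_1w_2$ with
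\begin{equation}\label{tripod}
|x_1|=|w_1|,\qquad|y_2|=|w_2|,\qquad|x_2|-|y_1|\in\{0,1\}.
\end{equation}
Indeed, $|x_2|$ and $|y_1|$ must be the ceiling and the floor of $(|x|+|y|-|w|)/2$. Applying Fact~\ref{geometry}(1) at each corner of the triangle, we see that the following elements lie in $G_{\delta+1}$:
\begin{enumerate}
\item[(a)] $\bar u^{-1}\bar v$, for prefixes $u$ of $w_1$ and $v$ of $x_1$ of equal length;
\item[(b)] $\bar v\bar u^{-1}$, for suffixes $u$ of $w_2$ and $v$ of $y_2$ of equal length;
\item[(c)] $\bar u\bar v$, for a suffix $u$ of $x_2$ and a prefix $v$ of $y_1$ with $|u|-|v|=|x_2|-|y_1|$.
\end{enumerate}
For $p,q,c\in G_{\delta+1}$, define
\[
L_p(w_1):=\sum_{\bar w_1^{-1}\bar x_1=p}\alpha M_{x_1},\qquad
R_q(w_2):=\sum_{\bar y_2\bar w_2^{-1}=q}M'_{y_2}\beta',
\]
\[
J_c:=\sum_{\bar x_2\bar y_1=c}M_{x_2}\beta\alpha'M'_{y_1}.
\]
The sums run over all words satisfying the relevant part of \eqref{tripod} together with (a), (b), and (c) respectively.

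The series for $J_c$ converges absolutely. To see this, multiply it by $\alpha M_u$ on the left and by $M'_v\beta'$ on the right, obtaining $\sum\hat f(ux_2)\hat h(y_1v)$. In a nonzero term $x_2$ and $y_1$ are normal forms, so each determines the other, and Cauchy--Schwarz applies. Grouped by $|y_1|$, the tuple $(J_c)_c$ is a series as in Lemma~\ref{series}(1). The linear map is
\[
(X_c)_c\mapsto\Big(\sum_{sc't=c}M_sX_{c'}M'_t\Big)_c,
\]
where $s,t\in S$ and $c,c'\in G_{\delta+1}$, and the initial term collects the pairs with $y_1$ empty. So we can compute each $J_c$.

The equation $\bar x\bar y=\bar w$ says precisely that $pcq=e$, and words outside $\cL$ contribute nothing to $\hat f$ or $\hat h$. Therefore, for $w\in\cL$,
\begin{equation}\label{conv}
(fh)(\bar w)=\sum_{w=w_1w_2}\ \sum_{pcq=e}L_p(w_1)J_cR_q(w_2).
\end{equation}
Now $L_p(ws)=\sum_{s^{-1}p't=p}L_{p'}(w)M_t$ and $R_q(sw)=\sum_{tq's^{-1}=q}M'_tR_{q'}(w)$. Thus $(L_p(w))_p=\tilde\alpha\tilde M_w$ and $(R_q(w))_q=\tilde M'_w\tilde\beta$ for explicit matrices of dimensions $|G_{\delta+1}|D$ and $|G_{\delta+1}|D'$. Let $J$ be the block matrix with blocks $J_{p^{-1}q^{-1}}$, taken to be zero if $p^{-1}q^{-1}\notin G_{\delta+1}$. The right side of \eqref{conv} is computed by the automaton
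\[
(\tilde\alpha,\ \tilde\alpha J),\qquad
\begin{pmatrix}\tilde M_s&\tilde M_sJ\\0&\tilde M'_s\end{pmatrix},\qquad
\begin{pmatrix}0\\ \tilde\beta\end{pmatrix}.
\]
It remains to restrict to $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Write $a^j=a^{\lceil j/2\rceil}a^{\lfloor j/2\rfloor}$. By Proposition~\ref{product} and induction, $\Han(a^j)$ has rank at most $(2C)^{\lceil\log_2j\rceil}\poly(\ell)=\poly(\ell,j)$. Its entries have $\poly(\ell,j)$ bits, so the reduced automaton for $a^j$ given by Fact~\ref{reduce} has size $\poly(\ell,j)$. Compute these automata for $j=1,\dots,m$ in turn, each time multiplying by $a$ and reducing. Then evaluate the last one on the normal form of $\bar w$.
\end{proof}

\begin{remark}
Rapid decay alone does not imply Theorem~\ref{exact}, unless $\mathrm P=\mathrm{NP}$. By \cite{MNU}, there is a finite set $Y\subseteq\mathbb F_2\times\mathbb F_2$ for which it is NP-complete to decide whether $g$ is a product of at most $m$ elements of $Y$, with $m$ given in unary. This amounts to deciding whether $(1+\sum_{y\in Y}y)^m(g)\neq0$.
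\end{remark}

Our second task is to compress automata. Errors will be measured in the weighted norms $\|f\|_{(r)}:=\|r^{|\cdot|}f\|_2$. We write $\tail_k(F)$ for the Hilbert--Schmidt distance from $\Han(F)$ to the matrices of rank at most $k$, and $\tail_k(f):=\tail_k(\hat f)$.

\begin{lemma}\label{weights}
Let $1\le r'<r\le2$ and $\theta:=1/(r-r')$. Then
\[
\|fh\|_{(r')}\le C\theta^C\|f\|_{(r)}\|h\|_{(r)}\qquad\text{and}\qquad\|\Han((r')^{|\cdot|}f)\|_{\HS}\le C\theta\|f\|_{(r)}.
\]
\end{lemma}

\begin{proof}
The function $(r')^{|\cdot|}|fh|$ is dominated by the convolution of $(r')^{|\cdot|}|f|$ and $(r')^{|\cdot|}|h|$. Applying Fact~\ref{RD} on each sphere, the operator norm of $(r')^{|\cdot|}|f|$ is at most $\sum_kC(1+k)^C(r'/r)^k\|f\|_{(r)}$. This gives the first inequality. The second holds because a word of length $k$ occurs $k+1$ times in a Hankel matrix.
\end{proof}

\begin{proposition}\label{compress}
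Suppose we are given rationals $1\le r'<r\le2$, integers $k,N\ge1$, and an automaton representing a function $f$ with $\|f\|_{(r)}\le10$. Put $\theta:=1/(r-r')$. In time polynomial in $k$, $N$, and the length of the input, one can compute an automaton representing a function $f'$ with
\[
\|f-f'\|_{(r')}\le\tail_k(r^{|\cdot|}f)+2^{-N}.
\]
It has dimension at most $Ck$, and its entries have $O(N+\log k+\log\theta)$ bits.
\end{proposition}

\begin{proof}
Multiply the matrices $M_s$ by $r$ and reduce. This gives an automaton computing $F:=r^{|\cdot|}\hat f\in\ell^2(S^*)$. Define $(\partial_u\phi)(v):=\phi(uv)$ for $\phi\in\ell^2(S^*)$, and note that
\begin{equation}\label{shift}
\sum_s\|\partial_s\phi\|^2=\|\phi\|^2-|\phi(\emptyset)|^2.
\end{equation}
Let $V$ be the span of the functions $\partial_uF$, which are the rows of $\Han(F)$. Let $E\subseteq V$ be a subspace of dimension at most $k$, with orthogonal projection $P$. Define
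\[
\tilde F(s_1\cdots s_j):=(P\partial_{s_j}\cdots P\partial_{s_1}PF)(\emptyset).
\]
This function is computed by an automaton with state space $E$.

For $w=s_1\cdots s_j$, put $\phi_w:=\partial_wF-P\partial_{s_j}\cdots P\partial_{s_1}PF$. Then $\phi_\emptyset=(1-P)F$, and $\phi_{ws}=P\partial_s\phi_w+(1-P)\partial_{ws}F$ is an orthogonal sum. By \eqref{shift},
\[
|\phi_w(\emptyset)|^2+\sum_s\|\phi_{ws}\|^2\le\|\phi_w\|^2+\sum_s\|(1-P)\partial_{ws}F\|^2.
\]
Summing over $w$, the terms $\|\phi_w\|^2$ telescope, and we obtain
\begin{equation}\label{svd}
\|F-\tilde F\|_2^2\le\sum_w\|(1-P)\partial_wF\|^2.
\end{equation}

The least possible value of the right side is $\tail_k(F)^2$, attained on the span of the top $k$ singular vectors. The matrix $\Gamma$ of Lemma~\ref{series} gives the inner product on $V$, so finding these vectors amounts to diagonalizing $\Gamma^{1/2}\Gamma'\Gamma^{1/2}$. The matrix $\Gamma$ is positive definite and has been computed exactly, so its condition number has polynomially many bits. Approximate diagonalization takes time polynomial in the number of digits required, for example by Jacobi's method \cite[Chapter 8]{GVL}. We thus obtain a subspace $E$ for which the right side of \eqref{svd} is at most $(\tail_k(F)+2^{-N-1})^2$. We also obtain the automaton for $\tilde F$, in an orthonormal basis of $E$, to any desired number of digits.

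It remains to round. The initial vector has norm at most $10$ and the final functional has norm at most $1$. By \eqref{shift}, the map $(P\partial_s)_s:E\to E^S$ is a contraction. Perturbing these three objects by at most $\xi\le1$ in norm changes the restriction of $\tilde F$ to words of length $j$ by at most $C(j+2)\xi(1+\xi)^{j+1}$ in $\ell^2$. If $\xi\le1/(4\theta)$, the sum of these errors with weights $(r'/r)^j$ is at most $C\theta^2\xi$. So we may divide the transition matrices by $r$ and round all entries to $O(N+\log k+\log\theta)$ bits, at a cost of $2^{-N-1}$ in the norm with weight $r'$. Finally we restrict to $\cL$, which can only decrease the error.
\end{proof}

\section{Proof of the criterion}

In this section we prove Theorem~\ref{crit}. Fix $a\ne0$ as in either half of that theorem, assume the corresponding area law, and put $b:=a^*a/\|a\|^2$. The algorithm has no access to $b$, which appears only in the analysis.

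We first pass from local operators to resolvents of $b$, using a form of the usual linearization trick.

\begin{lemma}\label{resolvent}
For every cut $(A,B)$, every $\eta>0$, and every $N\ge1$,
\[
\rk_{2^{-N}}\big(Q_A(1+\eta-b)^{-1}Q_B\big)\le\poly(\ell,N,|\log\eta|).
\]
\end{lemma}

\begin{proof}
Below, $g$ ranges over the support of $b$ with $e$ removed. There are at most $\ell^2$ such $g$, each with $|g|\le2\ell$ and $|b(g)|\le1$. Let $g_j$ be the element represented by the first $j$ letters of the normal form of $g$. Set
\[
\kappa_g:=\sqrt{|g|\,|b(g)|/2},\qquad\zeta_g:=b(g)/|b(g)|,\qquad\gamma:=1+\eta-b(e)-\sum_g|b(g)|,
\]
and $I:=\{0\}\cup\{(g,j):0<j<|g|\}$. For $u\in\ell^2(G\times I)$ and $y\in G$, put
\[
v_0^{g,y}:=\kappa_gu(y,0),\qquad v_{|g|}^{g,y}:=\kappa_g\zeta_gu(yg,0),
\]
and $v_j^{g,y}:=u(yg_j,(g,j))$ for $0<j<|g|$. Define $H$ by the quadratic form
\[
\langle u,Hu\rangle:=\gamma\sum_y|u(y,0)|^2+\sum_{g,y}\sum_{j=1}^{|g|}|v_j^{g,y}-v_{j-1}^{g,y}|^2.
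\]
This operator commutes with left translations, and its entries vanish at distance greater than $1$. If $a$ has nonnegative coefficients, its off-diagonal entries are nonpositive.

Each coordinate outside $G\times\{0\}$ occurs in exactly one of the inner sums. Minimizing over these coordinates turns the inner sum for $(g,y)$ into $\frac12|b(g)|\,|u(y,0)-\zeta_gu(yg,0)|^2$. Expanding the squares shows that the Schur complement of $H$ on $\ell^2(G\times\{0\})$ is $1+\eta-b$, which is at least $\eta$. The block of $H$ on the remaining coordinates is a direct sum of Dirichlet Laplacians of paths of length at most $2\ell$, so it is at least $(2\ell)^{-2}$.

It follows that $H$ is positive and invertible, that $(1+\eta-b)^{-1}$ is a corner of $H^{-1}$, and that $\|H\|+\|H^{-1}\|\le\poly(\ell)(\eta+1/\eta)$. Now apply the area law to $H/\|H\|$, with $d=\poly(\ell)$ and $n=N+O(\log\ell+|\log\eta|)$.
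\end{proof}

To pass from resolvents to powers we use an elementary approximation, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{approx}
For all $m,N\ge1$ there are $K\le CN$ and real numbers $\eta_i\in[1/m,CN]$ and $c_i$ with $|c_i|\le2^{CN^2}$ such that
\[
\Big|s^m-\sum_{i<K}\frac{c_i}{1+\eta_i-s}\Big|\le2^{-N}\qquad(0\le s\le1).
\]
\end{lemma}

\begin{proposition}\label{tails}
We have $\tail_k(b^m)\le2^{-N}$ whenever $k\ge\poly(\ell,\log m,N)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{resolvent} and~\ref{approx}, $\rk_{2^{-N}}(Q_Ab^mQ_B)\le\poly(\ell,\log m,N)$ for all cuts and all $N$.

Fix a deterministic finite state automaton for $\cL$. For a state $q$, let $\mathcal U_q$ be the set of normal forms leading to $q$, and let $\mathcal V_q$ be the set of words accepted from $q$. If $u\in\mathcal U_q$ and $v\in\mathcal V_q$, then $uv$ is geodesic, so $(\bar u^{-1}|\bar v)=0$. Hence, when they are nonempty, the sets $A:=\{\bar u^{-1}:u\in\mathcal U_q\}$ and $B:=\{\bar v:v\in\mathcal V_q\}$ form a cut. The $\mathcal U_q\times\mathcal V_q$ block of $\Han(b^m)$ is a copy of $Q_Ab^mQ_B$, and $\Han(b^m)$ is the sum of these boundedly many blocks.

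Thus, for every $N$, at most $p(N):=(2N\ell\log_2 2m)^C$ singular values of $\Han(b^m)$ exceed $2^{-N}$, where we take $C$ to be an integer. For $k\ge p(N')$ this gives
\[
\tail_k(b^m)^2\le\sum_{i\ge N'}p(i+1)4^{-i}\le Cp(N')4^{-N'}.
\]
Take $N'=2N+O(\log\ell+\log 2m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
We may assume $m\ge2$. Choose $1=m_0,m_1,\dots,m_J=m$ with $J\le2\log_2m$ and $m_{j+1}\in\{2m_j,m_j+1\}$. Put $\Lambda:=2\ell m$, so that all the powers $b^{m_j}$ are supported in $G_\Lambda$. We use the decreasing weights
\[
r_i:=1+\frac{3J-i}{3J\Lambda}\qquad(0\le i\le3J),
\]
which satisfy $r_i^\Lambda\le3$. Let $\Theta$ be a sufficiently large fixed power of $\Lambda$. It will absorb the constants of Fact~\ref{RD} for $G_\Lambda$ and those of Lemma~\ref{weights} for consecutive weights. Put
\[
N:=n+10+(4J+2)\lceil\log_2\Theta\rceil,\qquad\epsilon_j:=\Theta^{4j}2^{-N},
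\]
so that $\Theta^2\epsilon_j\le2^{-n-10}$ for all $j\le J$. By Proposition~\ref{tails}, we can fix $k=\poly(\ell,\log m,n)$ with $\tail_k(b^{m_j})\le2^{-N}$ for all $j$.

At stage $j$ the algorithm holds an integer $\nu_j$ and an automaton representing a function $f_j$. We maintain the conditions
\begin{equation}\label{inv}
\tfrac14\le\|t_j\|_2\le2,\qquad\|f_j-t_j\|_{(r_{3j})}\le\epsilon_j,\qquad\text{where }t_j:=2^{-\nu_j}(a^*a)^{m_j}.
\end{equation}
At stage $0$ we take $f_0=t_0$. Note that \eqref{inv} implies $\|t_j\|_{(r_0)}\le6$.

Suppose that stage $j$ is complete, and let $i\in\{0,j\}$ satisfy $m_{j+1}=m_j+m_i$. Compute an automaton for $h:=f_jf_i$ by Proposition~\ref{product}, and put $t:=t_jt_i$. Lemma~\ref{weights} gives $\|h-t\|_{(r_{3j+1})}\le\Theta\epsilon_j$. Since $t_j$ and $t_i$ are positive multiples of powers of $b$, we have $\|t\|=\|t_j\|\|t_i\|\ge1/16$. Hence $\|t\|_2\ge1/\Theta$ by Fact~\ref{RD}, and $\|h-t\|_2\le\|t\|_2/100$.

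Using Lemma~\ref{series}, find the integer $\nu$ with $\frac12<2^{-\nu}\|h\|_2\le1$. Set $\nu_{j+1}:=\nu_j+\nu_i+\nu$ and $h':=2^{-\nu}h$. Then $t_{j+1}=2^{-\nu}t$ satisfies the first condition in \eqref{inv}. Also $2^{-\nu}\le2\Theta$, so
\[
\|h'-t_{j+1}\|_{(r_{3j+1})}\le2\Theta^2\epsilon_j\le1,\qquad\|h'\|_{(r_{3j+1})}\le7.
\]
Let $f_{j+1}$ be obtained from $h'$ by Proposition~\ref{compress}, with $r=r_{3j+2}$ and $r'=r_{3j+3}$.

The matrix $\Han(r^{|\cdot|}t_{j+1})$ is $\|t_{j+1}\|\Han(b^{m_{j+1}})$ multiplied on both sides by a diagonal matrix of norm at most $3$. So $\tail_k(r^{|\cdot|}t_{j+1})\le\Theta2^{-N}$. Lemma~\ref{weights} then gives $\tail_k(r^{|\cdot|}h')\le\Theta2^{-N}+2\Theta^3\epsilon_j$. Altogether,
\[
\|f_{j+1}-t_{j+1}\|_{(r_{3j+3})}\le2\Theta^2\epsilon_j+\Theta2^{-N}+2\Theta^3\epsilon_j+2^{-N}\le\epsilon_{j+1},
\]
which completes stage $j+1$.

At the end, $\tau(t_J)\ge\|t_J\|_2^2/\|t_J\|\ge1/\Theta$, while $|f_J(e)-\tau(t_J)|\le\epsilon_J$. Thus $\nu_J+\log_2\operatorname{Re}f_J(e)$ is within $2^{-n-1}$ of $\log_2\tau((a^*a)^m)$. The bounds in Proposition~\ref{compress} on the size of its output do not depend on the automaton it receives. So each of the $J$ stages takes time $\poly(\ell,\log m,n)$.
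\end{proof}

\section{The area law for random walks on a hyperbolic group}

The barriers in this section are those of \cite[Lemma 2.6]{Gou1}. The constants there depend on the walk. To remove this dependence, we normalize the Green function by its diagonal and estimate it by rapid decay.

Let $H$ be a Markov local operator of type $(d,n)$ and put $\Phi:=H^{-1}$. Let $\Delta$ be the diagonal part of $\Phi$, so that $1\le\Delta\le2^n$, and put $\Psi:=\Delta^{-1/2}\Phi\Delta^{-1/2}$. By invariance, $\Psi((x,p),(y,q))=\psi_{pq}(x^{-1}y)$ for some functions $\psi_{pq}$ on $G$.

\begin{lemma}\label{tempered}
For all $p,q\in I$ and all $k$, we have $\sum_{g\in G_k}|\psi_{pq}(g)|^2\le C(1+k)^C$.
\end{lemma}

\begin{proof}
Let $\lambda$ denote left translation on $\ell^2(G\times I)$, a multiple of the regular representation. The vectors $\xi_p:=\Phi^{1/2}\Delta^{-1/2}\delta_{(e,p)}$ have norm $1$, and $\psi_{pq}(g)=\langle\xi_p,\lambda_g\xi_q\rangle$. All of these numbers are real. With $f:=\psi_{pq}1_{G_k}$, Fact~\ref{RD} gives
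\[
\|f\|_2^2=\langle\xi_p,\lambda(f)\xi_q\rangle\le\|f\|\le C(1+k)^C\|f\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{areaMarkov}]
The matrix $1-H$ has nonnegative entries and $\Phi=\sum_k(1-H)^k$. So $\Phi(u,v)$ is the total weight of the paths from $u$ to $v$ in $G\times I$, where the weight of a path is the product of the corresponding entries of $1-H$. For $u\ne v$, the paths which visit $v$ only at their end have total weight $F(u,v)$, where $F:=\Phi\Delta^{-1}=\Delta^{1/2}\Psi\Delta^{-1/2}$.

Fix a cut $(A,B)$. Put $N:=4n+1$, and let $R$ be an integer, to be chosen below, with $2\omega^R\le1/(16N)$. Let $\Phi'$ be the sum over the paths which avoid $G_R\times I$. Splitting the other paths at their first visit to this set shows that $\Phi-\Phi'$ has rank at most $d|G_R|$. It therefore suffices to show that $\|Q_A\Phi'Q_B\|\le2^{-n}$ for some $R=O(\log dN)$.

The function $\vartheta(x):=\varrho(x,A)$ is $0$ on $A$ and at least $1/2$ on $B\setminus\{e\}$. If $x$ and $y$ are adjacent, then $(x|y)\ge|x|-1$, so $|\vartheta(x)-\vartheta(y)|\le2\omega^{|x|}$. For $1\le i\le N$, choose $t_i\in[\frac{2i-1}{8N},\frac{2i}{8N}]$ and define the barrier
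\[
Y_i:=\{x\in G:|x|>R,\ t_i<\vartheta(x)\le t_i+2\omega^{|x|}\}.
\]
Then $\varrho(Y_i,Y_{i+1})\ge1/(16N)$. Consider a path from $A\times I$ to $B\times I$ which avoids $G_R\times I$. At the first time $\vartheta$ exceeds $t_i$, the path is in $Y_i\times I$, and these times strictly increase with $i$. Splitting the path at these times gives the entrywise inequality
\[
Q_A\Phi'Q_B\le\Phi\,Q_{Y_1}FQ_{Y_2}F\cdots FQ_{Y_N}\Phi.
\]
The factors $\Delta^{\pm1/2}$ cancel between consecutive copies of $F$, whence
\begin{equation}\label{barriers}
\|Q_A\Phi'Q_B\|\le2^{3n}\prod_{i=1}^{N-1}\|Q_{Y_i}\Psi Q_{Y_{i+1}}\|.
\end{equation}

Now choose the $t_i$ independently and uniformly in their intervals. The probability that $x\in Y_i$ and $y\in Y_{i+1}$ is at most $(16N)^2\omega^{|x|+|y|}$. It is zero unless $|x|,|y|>R$ and $(x|y)\le C\log N$. Fix $g\in G$ and consider the pairs of this kind with $y=xg$. For each of them, $|x|+|y|\ge R+|g|/2$. Moreover, by Fact~\ref{geometry}(1), $x^{-1}$ lies within $C\log N$ of a fixed geodesic $[e,g]$, so there are at most $(1+|g|)N^C$ such pairs. Using Lemma~\ref{tempered}, we obtain
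\[
\mathbb E\sum_{i=1}^{N-1}\|Q_{Y_i}\Psi Q_{Y_{i+1}}\|_{\HS}^2\le N^C\omega^R\sum_{p,q}\sum_g(1+|g|)\omega^{|g|/2}|\psi_{pq}(g)|^2\le d^2N^C\omega^R.
\]
For a suitable $R=O(\log dN)$, this is at most $1/4$. Then, for some choice of the $t_i$, every factor of the product in \eqref{barriers} is at most $1/2$. Hence $\|Q_A\Phi'Q_B\|\le2^{3n-4n}=2^{-n}$.
\end{proof}

\section{The area law for a cubulated hyperbolic group}\label{cubes}

For the rest of the paper, $G$ acts properly and cocompactly on a CAT(0) cube complex. Let $X$ be its $1$-skeleton, with path metric $d_X$ and base vertex $o$. Then $X$ is a hyperbolic graph of bounded degree, and $g\mapsto go$ is a quasi-isometry. We recall the basic properties of hyperplanes.

\begin{fact}[{\cite{Sag}}]
Each edge of $X$ crosses exactly one hyperplane. Each hyperplane divides the vertices into two half-spaces, and a geodesic of $X$ crosses it at most once; in particular, half-spaces are convex. Two vertices $y,y'$ are separated by exactly $d_X(y,y')$ hyperplanes.
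\end{fact}

For $U\subseteq G$, let $\partial U$ be the set of endpoints of those edges of the Cayley graph which have exactly one endpoint in $U$. The next lemma covers all but a small part of $G$ by small half-spaces. It contains everything we need from the cube complex.

\begin{lemma}\label{cover}
For every $N\ge2$ there is a family of at most $N^C$ triples $(W_j,U_j,K_j)$, with $W_j\subseteq U_j\subseteq G\setminus\{e\}$ and $K_j$ a subgroup of $G$, such that:
\begin{enumerate}
\item at most $N^C$ elements of $G$ lie in none of the $W_j$;
\item the $1$-neighborhood of $U_j$ in the word metric has $\varrho$-diameter at most $1/N$;
\item for each $j$, there are at most $C$ indices $i$ with $\dist(U_i,U_j)\le1$;
\item $K_jU_j=U_j$, and $\partial U_j$ is a union of at most $C$ cosets $K_jg$;
\item every coset $K_jg$ meets $W_j$ in at most $C$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
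Choose an integer $\delta'$ such that every vertex on one side of a geodesic triangle in $X$ is within $\delta'$ of a vertex on one of the other sides. Let $D$ be an integer greater than twice the maximal number of edges in a ball of radius $\delta'$. Let $R=O(\log N)$ be an integer, to be chosen below. The triples will be indexed by the vertices $q$ with $d_X(o,q)=R+D$.

Given such a $q$, fix a geodesic $[o,q]$, and let $p$ be its vertex at distance $R$ from $o$. Of the $D$ hyperplanes separating $p$ from $q$, at least one crosses no edge of the $\delta'$-balls about $p$ and $q$. Let $\mathfrak u$ be its half-space containing $q$. Then $\mathfrak u$ contains the $\delta'$-ball about $q$, misses the $\delta'$-ball about $p$, and does not contain $o$. Let $\mathfrak w$ be the set of vertices $y$ such that $q$ lies on a geodesic from $o$ to $y$. Since the complement of $\mathfrak u$ is convex, $\mathfrak w\subseteq\mathfrak u$. We make two observations.
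\begin{enumerate}
\item[(i)] If $y\in\mathfrak u$, then every geodesic $[o,y]$ passes within $\delta'$ of $p$. Indeed, $[q,y]$ lies in $\mathfrak u$ and so does not pass within $\delta'$ of $p$.
\item[(ii)] If $y\in\mathfrak w$ and $y'\notin\mathfrak u$, then $d_X(y,y')\ge d_X(y,q)+d_X(q,y')-2\delta'$. Indeed, $[o,y']$ lies outside $\mathfrak u$ and so does not pass within $\delta'$ of $q$. Hence $[y,y']$ does.
\end{enumerate}
Let $U$ and $W$ be the preimages of $\mathfrak u$ and $\mathfrak w$ under $g\mapsto go$, and let $K$ be the stabilizer of $\mathfrak u$.

The sets $\mathfrak w$ cover the vertices at distance at least $R+D$ from $o$. This gives (1), and the bound on the number of triples is clear.

By (i), any two vertices of $\mathfrak u$ have Gromov product at least $R-2\delta'$ at $o$. Quasi-isometries distort Gromov products at most affinely \cite[Chapter 5]{GH}. So $(g|g')\ge R/C-C$ for all $g,g'$ in the $1$-neighborhood of $U$, and (2) holds for a suitable $R=O(\log N)$.

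Suppose that the sets $U$ and $U'$ associated to $q$ and $q'$ satisfy $\dist(U,U')\le1$. Then there are $y\in\mathfrak u$ and $y'\in\mathfrak u'$ with $d_X(y,y')\le C$. The geodesics $[o,y]$ and $[o,y']$ fellow-travel, so (i) gives $d_X(p,p')\le C$. Hence $d_X(q,q')\le C$, which proves (3).

If $g\in U$ and $gs\notin U$ with $s\in S$, then $g^{-1}\mathfrak u$ is one of the $d_X(o,so)$ half-spaces containing $o$ but not $so$. This half-space determines the coset $Kg$, which proves (4).

Finally, given a coset meeting $W$, choose $g$ in the intersection so that $y:=go$ is as close as possible to $q$. Suppose that $k\in K$ and $kg\in W$. Since $kp\notin\mathfrak u$, (ii) gives
\[
d_X(y,q)+D\ge d_X(y,p)=d_X(ky,kp)\ge d_X(ky,q)+d_X(q,kp)-2\delta'.
\]
By the choice of $g$, we get $d_X(q,kp)\le D+2\delta'$, and so $d_X(p,kp)\le2D+2\delta'$. As the action is proper and cocompact, there are at most $C$ such $k$. This proves (5).
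\end{proof}

Now fix a local operator $H$ of type $(d,n)$ and put $\Phi:=H^{-1}$. For $U\subseteq G$, let $\Pi_U$ be the orthogonal projection onto the closed subspace $H^{1/2}\ell^2(U\times I)$. These projections retain the locality of $H$:
\begin{equation}\label{local}
\Pi_U\Pi_{U'}=0\ \text{ if }\dist(U,U')>1,\qquad Q_A\Phi^{1/2}\Pi_U=0\ \text{ if }A\cap U=\emptyset.
\end{equation}
The first identity holds because $Q_UHQ_{U'}=0$. The second holds because $\Phi^{1/2}\Pi_U$ has range $\ell^2(U\times I)$.

The heart of the matter is that $\Pi_U$ is close to the identity deep inside $U$, with an error that is only logarithmic in the condition number of $H$.

\begin{proposition}\label{wall}
If $(W,U,K)$ is one of the triples of Lemma~\ref{cover}, then
\[
\|(1-\Pi_U)Q_W\|_{\HS}\le Cn\sqrt d.
\]
\end{proposition}

\begin{proof}
The operators on $\ell^2(G\times I)$ which commute with left translation by $K$ form a von Neumann algebra. It has a semifinite trace, whose $L^2$-norm is given by $\|T\|_K^2:=\sum_v\|T\delta_v\|^2$, with $v$ ranging over representatives of the $K$-orbits in $G\times I$. By Lemma~\ref{cover}(5), every $T$ in this algebra satisfies
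\begin{equation}\label{hs}
\|TQ_W\|_{\HS}\le C\|T\|_K.
\end{equation}
By Lemma~\ref{cover}(4), $Q_{\partial U}$ belongs to the algebra and has trace at most $Cd$. If $T=T'Q_{\partial U}T''$ with $T',T''$ in the algebra, then the range projection of $T$ is subequivalent to $Q_{\partial U}$. For such $T$ we therefore have
\begin{equation}\label{krank}
\|T\|_K\le C\sqrt d\,\|T\|.
\end{equation}

Let $H_0:=Q_UHQ_U+(1-Q_U)H(1-Q_U)$, which also commutes with $K$. It is the average of $H$ and its conjugate by the unitary $2Q_U-1$. Hence $2^{-n}\le H_0\le1$ and $H\le2H_0$, so that $\|H^{1/2}H_0^{-1/2}\|\le\sqrt2$. Since $H$ is local, $H-H_0=Q_{\partial U}(H-H_0)$.

The operator $H_0^{-1/2}$ preserves $\ell^2(U\times I)$, and $W\subseteq U$. It follows that $(1-\Pi_U)H^{1/2}H_0^{-1/2}Q_W=0$. By \eqref{hs}, it is thus enough to show that $\|H^{1/2}H_0^{-1/2}-1\|_K\le Cn\sqrt d$. The integral formula for the square root gives
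\[
H^{1/2}H_0^{-1/2}-1=\frac1\pi\int_0^\infty t^{1/2}\,T_t\,dt,\qquad T_t:=(H+t)^{-1}(H-H_0)H_0^{-1/2}(H_0+t)^{-1}.
\]
Write $(H-H_0)H_0^{-1/2}=H^{1/2}(H^{1/2}H_0^{-1/2})-H_0^{1/2}$. Then
\begin{align*}
\|T_t\|&\le\sqrt2\,\|(H+t)^{-1}H^{1/2}\|\,\|(H_0+t)^{-1}\|+\|(H+t)^{-1}\|\,\|H_0^{1/2}(H_0+t)^{-1}\|\\
&\le3\min\big\{(t+2^{-n})^{-3/2},\ t^{-2}\big\}.
\end{align*}
Each $T_t$ factors through $Q_{\partial U}$, so \eqref{krank} applies to it. We conclude that
\[
\|H^{1/2}H_0^{-1/2}-1\|_K\le C\sqrt d\,\Big(\int_0^1\frac{dt}{t+2^{-n}}+\int_1^\infty\frac{dt}{t^{3/2}}\Big)\le Cn\sqrt d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{areaCube}]
Take the triples of Lemma~\ref{cover} for an integer $N$ to be chosen below. Put $\Pi_j:=\Pi_{U_j}$ and $\Sigma:=\sum_j\Pi_j$. By Lemma~\ref{cover}(3) and \eqref{local}, the $\Pi_j$ can be sorted into $M$ families of mutually orthogonal projections, where $M$ is a constant independent of $N$. Hence $0\le\Sigma\le M$.

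We claim that $\Sigma$ has a spectral gap, apart from a subspace of small dimension. Let $W_\infty$ be the set of elements lying in no $W_j$. For every vector $v$,
\[
\|v\|^2\le\|Q_{W_\infty}v\|^2+\sum_j\big(2\|\Pi_jv\|^2+2\|Q_{W_j}(1-\Pi_j)v\|^2\big).
\]
In other words, $1\le2\Sigma+E$, where $E:=Q_{W_\infty}+2\sum_j(1-\Pi_j)Q_{W_j}(1-\Pi_j)$. By Lemma~\ref{cover}(1) and Proposition~\ref{wall}, $\Tr E\le dn^2N^C$. Let $P$ be the spectral projection of $\Sigma$ for $[0,1/4)$. Then $PEP\ge P/2$, so $P$ has rank at most $2dn^2N^C$.

Now let $(A,B)$ be a cut, and suppose that
\[
Q_A\Phi^{1/2}\Pi_{j_1}\cdots\Pi_{j_k}\Phi^{1/2}Q_B\ne0
\]
for some $k\ge1$. By \eqref{local}, $U_{j_1}$ meets $A$, $U_{j_k}$ meets $B$, and consecutive sets $U_{j_i}$ are within distance $1$ of each other. None of these sets contains $e$, so Lemma~\ref{cover}(2) gives $1/2\le k/N$. Consequently $Q_A\Phi^{1/2}\Sigma^k\Phi^{1/2}Q_B=0$ for $1\le k<N/2$.

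Take $r:=8Mn$ and $N:=2r+1$. The preceding paragraph shows that
\[
Q_A\Phi Q_B=Q_A\Phi^{1/2}(1-\Sigma/M)^r\Phi^{1/2}Q_B.
\]
Split the middle factor as $(1-\Sigma/M)^rP+(1-\Sigma/M)^r(1-P)$. The first term has rank at most $2dn^2N^C=\poly(d,n)$. The second has norm at most $(1-\frac1{4M})^r\le2^{-2n}$. Since $\|\Phi\|\le2^n$, we obtain $\rk_{2^{-n}}(Q_A\Phi Q_B)\le\poly(d,n)$.
\end{proof}

\appendix

\section{Approximating powers by resolvents}\label{app}

In this appendix we prove Lemma~\ref{approx}. Put $T:=N+2$, $k:=12T$, $K:=200k$, and $\eta:=T/m$. For $s\in[0,1]$, set
\[
t:=m(1-s),\qquad y:=\frac T{T+t}=\frac\eta{1+\eta-s}\in(0,1].
\]
We first approximate $s^m=(1-t/m)^m$ by a polynomial in $y$.

Let $q:=\sum_{j\le k}\binom mj(-t/m)^j$. The $j$th term of the binomial expansion has absolute value at most $t^j/j!$. It follows that $|s^m-q|\le2^{-k}$ when $t\le2T$, and that $|q|\le\exp(T)y^{-k}$ for all $t$. To control $q$ for large $t$, we multiply it by the cutoff
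\[
\chi(y):=\sum_{j\ge2K/5}\binom Kjy^j(1-y)^{K-j}\in[0,1].
\]
Hoeffding's inequality gives $1-\chi(y)\le\exp(-K/50)$ for $y\ge1/2$, and also $\chi(1/3)\le\exp(-2K/225)$. Each term of $y^{-k}\chi(y)$ is increasing on $(0,1/3]$, because $(j-k)/(K-k)\ge1/3$ for $j\ge 2K/5$. So for $y\le1/3$,
\[
|q\chi|\le\exp(T)\,3^k\exp(-2K/225)\le\exp(-T).
\]

Now $y\ge1/2$ means $t\le T$, and $y\le1/3$ means $t\ge2T$. Also $s^m\le\exp(-t)$. In each of the three ranges $t\le T$, $T\le t\le2T$, and $t\ge2T$, the estimates above therefore give
\[
|s^m-q\chi|\le3\exp(-T)\le2^{-N-1}.
\]
Since $t=T(1-y)/y$ and $y^{k+1}$ divides $\chi$, the product $q\chi$ is a polynomial in $y$ of degree at most $K$ with no constant term. The absolute values of its coefficients sum to at most $\exp(2T)3^K\le4^K$.

It remains to separate the poles. Put $\sigma:=2^{-5K}$ and, for $0\le i<K$,
\[
\eta_i:=\eta(1+i\sigma),\qquad y_i:=\frac1{1/y+i\sigma}=\frac\eta{1+\eta_i-s}.
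\]
Then $0\le y-y_i\le i\sigma$. Replacing each monomial $y^j$ by $y_0\cdots y_{j-1}$ thus changes $q\chi$ by at most $4^KK^2\sigma\le2^{-N-1}$. By partial fractions, $y_0\cdots y_{j-1}$ is a linear combination of $y_0,\dots,y_{j-1}$ with coefficients at most $\sigma^{-K}$ in absolute value. We obtain the required approximation, with $1/m\le\eta_i\le2T$ and $|c_i|\le T4^K\sigma^{-K}\le2^{CN^2}$. \qed

\begin{thebibliography}{99}

\bibitem{AALV} D. Aharonov, I. Arad, Z. Landau, and U. Vazirani, \emph{The detectability lemma and its applications to quantum Hamiltonian complexity}, New J. Phys. 13 (2011), 113043.

\bibitem{BPP} B. Balle, P. Panangaden, and D. Precup, \emph{A canonical form for weighted automata and applications to approximate minimization}, arXiv:1501.06841.

\bibitem{BW} N. Bergeron and D. T. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. 134 (2012), 843--859.

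\bibitem{BR} J. Berstel and C. Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem{Eps} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson, and W. P. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{FNT} T. Fritz, T. Netzer, and A. Thom, \emph{Can you compute the operator norm?}, Proc. Amer. Math. Soc. 142 (2014), 4265--4276.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem{Gil} R. H. Gilman, \emph{On the definition of word hyperbolic groups}, Math. Z. 242 (2002), 529--541.

\bibitem{G1} I. Goldbring, \emph{Computable presentations of reduced group \cstar-algebras of hyperbolic groups}, arXiv:2610.05986.

\bibitem{G2} I. Goldbring, \emph{Computable presentations of reduced group \cstar-algebras of groups with the rapid decay property}, arXiv:2610.05990.

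\bibitem{GVL} G. H. Golub and C. F. Van Loan, \emph{Matrix computations}, 4th ed., Johns Hopkins University Press, 2013.

\bibitem{Gou1} S. Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014), 893--928.

\bibitem{Gou2} S. Gou\"ezel, \emph{A numerical lower bound for the spectral radius of random walks on surface groups}, arXiv:1310.4265.

\bibitem{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I Math. 307 (1988), 771--774.

\bibitem{Jol} P. Jolissaint, \emph{Rapidly decreasing functions in reduced \cstar-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990), 167--196.

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

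\bibitem{Kes} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959), 336--354.

\bibitem{LVV} Z. Landau, U. Vazirani, and T. Vidick, \emph{A polynomial time algorithm for the ground state of one-dimensional gapped local Hamiltonians}, Nature Physics 11 (2015), 566--569.

\bibitem{Leh} F. Lehner, \emph{Computing norms of free operators with matrix coefficients}, Amer. J. Math. 121 (1999), 453--486.

\bibitem{MNU} A. Myasnikov, A. Nikolaev, and A. Ushakov, \emph{Knapsack problems in groups}, Math. Comp. 84 (2015), 987--1016.

\bibitem{Nag} T. Nagnibeda, \emph{An upper bound for the spectral radius of a random walk on surface groups}, Zap. Nauchn. Sem. POMI 240 (1997), 154--165.

\bibitem{Ose} I. V. Oseledets, \emph{Tensor-train decomposition}, SIAM J. Sci. Comput. 33 (2011), 2295--2317.

\bibitem{Sag} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995), 585--617.

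\bibitem{Vai} J. V\"ais\"al\"a, \emph{Gromov hyperbolic spaces}, Expo. Math. 23 (2005), 187--231.

\bibitem{Wise} D. T. Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. 14 (2004), 150--214.

\end{thebibliography}

\end{document}
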